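\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\ER}{\ensuremath{\exists\mathbb R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\WW}{\mathcal W}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{The Nested Polytope Problem in Three Dimensions is \ER-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the \emph{nested polytope problem} in $\RR^3$ is complete for the existential theory of the reals. In this problem, we are given convex polytopes $A\subseteq B$ and an integer $k$, and we must decide whether some polytope $X$ with at most $k$ vertices satisfies $A\subseteq X\subseteq B$.

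The planar case has an efficient algorithm. The three-dimensional case has been known to be NP-hard since the early 1990s, without being known to lie in NP, and \ER-completeness had been established only when the dimension is part of the input. Our theorem places the problem outside NP in every fixed dimension $d\geq3$, unless $\mathrm{NP}=\ER$. It makes no difference whether vertices or facets are counted. We also show that every real algebraic number is needed for writing down the optimal solutions of some rational instance in $\RR^3$. Finally, the problem remains \ER-complete when $B$ is a dilate of $A$, which is the task of optimally approximating a three-dimensional polytope within a given factor.

The reduction starts from the problem ETR-INV, which Abrahamsen, Adamaszek, and Miltzow introduced for the art gallery problem. We carry their guard segments over to the boundary of a convex polytope.
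\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The nested polytope problem}

Let $A\subseteq B$ be full-dimensional convex polytopes in $\RR^d$. A convex polytope $X$ is \emph{nested} between them if $A\subseteq X\subseteq B$. It is \emph{optimal} if no nested polytope has fewer vertices.

An instance of the \emph{nested polytope problem} consists of such polytopes $A$ and $B$, with rational vertices, and an integer $k$. The question is whether there is a nested polytope with at most $k$ vertices. In the \emph{facet version}, we ask for at most $k$ facets instead. We only consider fixed $d$, so lists of vertices and lists of facets can be converted into each other in polynomial time.

The problem is attributed to Victor Klee; see~\cite{ABOSY}. It is the exact form of the task of simplifying a convex shape within a prescribed tolerance. We determine its complexity in three dimensions.

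\subsection{The complexity class \ER}

The problem ETR asks whether a given Boolean combination of polynomial equations and inequalities with integer coefficients has a real solution. A decision problem belongs to \ER{} if it has a polynomial time many-one reduction to ETR. It is \ER-complete if ETR also reduces to it. We have
\[
\mathrm{NP}\subseteq\ER\subseteq\mathrm{PSPACE},
\]
where the second inclusion is due to Canny~\cite{Canny}. The first inclusion is widely believed to be strict. The compendium~\cite{SCM} surveys the class.

\subsection{Our results and their implications}

Our main result is that three dimensions suffice to express every system of polynomial equations.

\begin{theorem}\label{thm:main}
The nested polytope problem in $\RR^3$ is \ER-complete. The same holds for the facet version, and in every fixed dimension $d\geq 3$.
\end{theorem}

Hence, unless $\mathrm{NP}=\ER$, the existence of a nested polytope with $k$ vertices has no short certificate of any kind. The reduction also gives an unconditional statement about coordinates.

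\begin{theorem}\label{thm:algebraic}
For every real algebraic number $\alpha$, there are rational polytopes $A\subseteq B$ in $\RR^3$ with the following property. For each subfield $\FF$ of $\RR$, there is an optimal nested polytope with all vertices in $\FF^3$ if and only if $\alpha\in\FF$.
\end{theorem}

Thus an exact algorithm cannot take its vertices from a set of candidates of bounded algebraic degree. Nor can it rely on arithmetic operations and radicals alone.

In the instances behind Theorem~\ref{thm:main}, the polytope $A$ touches the boundary of $B$. This does not happen in approximation problems, where $B$ is obtained by inflating $A$. The next theorem shows that the hardness survives.

\begin{theorem}[Approximation Theorem]\label{thm:approx}
The following problem is \ER-complete. Given a rational polytope $A\subset\RR^3$ with the origin in its interior, a rational number $\lambda>1$, and an integer $k$, decide whether there is a polytope $X$ with at most $k$ vertices such that $A\subseteq X\subseteq\lambda A$. The same holds for the facet version.
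\end{theorem}

There is also a consequence for matrices. The \emph{restricted nonnegative rank} of a nonnegative matrix $M$ is the least $k$ such that $M=UV$, where $U$ and $V$ are nonnegative, $U$ has $k$ columns, and $U$ has the same column space as $M$~\cite{GG}.

\begin{corollary}\label{cor:rank}
Deciding whether a rational matrix of rank four has restricted nonnegative rank at most $k$ is \ER-complete.
\end{corollary}

\subsection{Related work}

Aggarwal, Booth, O'Rourke, Suri, and Yap~\cite{ABOSY} gave an efficient algorithm for nested polygons. Das and Joseph~\cite{DJ1,DJ2} proved NP-hardness in three dimensions. Das and Goodrich~\cite{DG} obtained NP-hardness results for three-dimensional polytopes through an efficient version of Steinitz's theorem. Approximation algorithms were developed by Mitchell and Suri~\cite{MS}, Clarkson~\cite{Clarkson}, and Br\"onnimann and Goodrich~\cite{BG}.

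Gillis and Glineur~\cite{GG} related the problem to the restricted nonnegative rank and deduced that the latter is NP-hard to compute for matrices of rank four. Chistikov, Kiefer, Maru\v si\'c, Shirmohammadi, and Worrell~\cite{CKMSW} found a rational instance in $\RR^3$ that requires irrational coordinates. Theorem~\ref{thm:algebraic} extends this phenomenon to all algebraic numbers.

The closest earlier result is by Dobbins, Holmsen, and Miltzow~\cite{DHM}. They proved universality and \ER-completeness for nested polytopes when the dimension is part of the input. As they point out, this also follows from Shitov's universality theorem for nonnegative matrix factorization~\cite{Shitov}. In both constructions the dimension grows with the instance. To our knowledge, \ER-hardness was not known in any fixed dimension.

Our starting point is the proof by Abrahamsen, Adamaszek, and Miltzow~\cite{AAM} that the art gallery problem is \ER-complete. We use their key idea. Variables have a short range and are represented by points on segments, pockets force one point onto each segment, and the only nonlinear operation is inversion.

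Several other ideas are borrowed as well. Dobbins, Holmsen, and Miltzow~\cite{DHM} already let vertices slide on the boundary of $B$ and constrain them by points of $A$. Realizing a planar instance by Steinitz's theorem follows~\cite{DG}. Crossings were removed by means of addition in~\cite{DKMR}. Very small ranges and cycles of inequalities appear in the work on packing~\cite{AMS}; see also~\cite{MSch}.

\subsection{Overview of the paper and techniques}

Section~\ref{sec:member} records membership in \ER.

In Section~\ref{sec:wired}, we turn an instance of ETR-INV into a planar system of inequalities, which we call a \emph{wired system}. Containing a point is a one-sided condition, so even the crossings must be removed by inequalities alone. The constraints of the system do not depend on the size of the ranges. We can therefore build the geometry first and shrink the ranges afterwards.

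In Section~\ref{sec:reduction}, we prove Theorems~\ref{thm:main} and~\ref{thm:algebraic}. Variables become sliding vertices of a polytope, and constraints become triangular facets that must keep a given point inside. In high dimension there is room to position the segments conveniently. Here they share one convex surface, whose coordinates we do not control. We show that the constraints can nevertheless be made exact on whichever polytope Steinitz's theorem returns. Addition is obtained by giving three segments a common transversal. Inversion and copying are obtained from a pencil of planes, which can be chosen to induce the required M\"obius map between two skew lines.

Section~\ref{sec:approx} proves the Approximation Theorem, and Section~\ref{sec:concluding} contains further remarks and open problems.

\section{The nested polytope problem is in \ER}\label{sec:member}

The following is known~\cite{DHM}, and we include the short argument.

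\begin{lemma}\label{lem:member}
The nested polytope problem belongs to \ER.
\end{lemma}

\begin{proof}
Let $a_1,\ldots,a_m$ be the vertices of $A$. If $k\geq m$, the answer is yes. Otherwise, we introduce variables for $k$ points $y_1,\ldots,y_k$ and for numbers $\mu_{ij}\geq0$. We require each $y_j$ to satisfy the facet inequalities of $B$, and we require $\sum_j\mu_{ij}=1$ and $\sum_j\mu_{ij}y_j=a_i$ for each $i$. This system has polynomial size, and it is solvable exactly when the answer is yes.
\end{proof}

After a translation, the origin is interior to $A$. Then $A\subseteq X\subseteq B$ is equivalent to $B^\circ\subseteq X^\circ\subseteq A^\circ$ for the polar polytopes, and polarity exchanges vertices and facets. So the vertex and facet versions are equivalent in every fixed dimension. If $B=\lambda A$, then $A^\circ=\lambda B^\circ$, so the two versions of Theorem~\ref{thm:approx} are also equivalent. From now on we count vertices.

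\section{From ETR-INV to wired systems}\label{sec:wired}

An instance of ETR-INV is a set of equations of the forms $x=1$, $x+y=z$, and $x\cdot y=1$. It asks for a solution with every variable in $[1/2,2]$.

\begin{theorem}[Abrahamsen, Adamaszek, and Miltzow~\cite{AAM}]\label{thm:etrinv}
ETR-INV is \ER-complete.
\end{theorem}

For Theorem~\ref{thm:algebraic}, it is convenient to allow slightly more.

\begin{definition}[bounded system]
A \emph{bounded system} consists of equations of the forms $x+y=z$ and $x\cdot y=z$, together with a \emph{range} for each variable. A range is a closed interval with rational endpoints, possibly a single point. The system is \emph{solvable over} a field $\FF\subseteq\RR$ if it has a solution in which each variable takes a value in $\FF$ that lies in its range.
\end{definition}

An instance of ETR-INV is a bounded system once the constant $1$ is expressed by the range $\{1\}$.

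A \emph{M\"obius term} is a function
\[
f(t)=\frac{t}{\alpha+\beta t},\qquad \alpha,\beta\in\QQ,\quad\alpha\neq0.
\]
Its \emph{sign} is the sign of $\alpha$. The negative of a M\"obius term is again a M\"obius term. The term $t/(1+t)=1-1/(1+t)$ is inversion with the point $1$ moved to the origin.

\begin{definition}[wired system]\label{def:wired}
A \emph{wired system} has two kinds of variables, \emph{ring variables} and \emph{gate variables}, and two kinds of constraints. A \emph{wire} is an inequality $f(x)+g(y)\geq0$, where $x,y$ are distinct variables and $f,g$ are M\"obius terms whose denominators do not vanish on $[-1/2,1/2]$. A \emph{gate} is an inequality $x+y+z\geq0$ in three distinct gate variables. The \emph{sign} of a variable in a constraint is the sign of its term. We require the following.
\begin{enumerate}
\item Each gate variable occurs in exactly one gate and exactly one wire. Its sign in the wire is negative, and the other variable of the wire is a ring variable.
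\item Each ring variable occurs in two or three wires, and it has both signs among them.
\item Two constraints share at most one variable.
\item The incidence graph of variables and constraints comes with a plane embedding.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:wired}
From a bounded system $\Phi$, we can compute in polynomial time a wired system $\Psi$ with the following property. Given any rational $\ee\in(0,1/2]$, we can compute in polynomial time a range $I_v\subseteq[-\ee,\ee]$ for each variable $v$ of $\Psi$ such that, for every field $\FF\subseteq\RR$, the system $\Psi$ has a solution over $\FF$ in these ranges if and only if $\Phi$ is solvable over $\FF$.
\end{lemma}

\begin{proof}
Let $R\geq1$ be an integer that bounds the absolute values of all endpoints of ranges in $\Phi$, and put $\delta:=\ee/(20R)$. We transform the system in three steps. The numbers $\ee$ and $\delta$ will appear only in the ranges. A new variable has range $[-\ee,\ee]$ unless we say otherwise.

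\medskip\noindent\textbf{Scaling.}
For each variable $x$ of $\Phi$ with range $I$, take a variable $\hat x$ with range $\delta I$, which stands for $\delta x$. Take also a variable $u$ with range $\{\delta\}$. An equation $x+y=z$ becomes $\hat x+\hat y=\hat z$. An equation $x\cdot y=z$ is replaced by the following equations, in which $q_j$, $r_j$, and $w$ are new variables:
\begin{gather*}
q_1=\hat x+\hat y,\quad q_2=\hat x-\hat y,\quad q_3=\hat z+u,\quad q_4=\hat z-u,\quad r_1-r_2=w,\quad r_3-r_4=w,\\
\frac{q_j}{1-q_j}-\frac{q_j}{1+q_j}-\frac{2r_j}{1-r_j}=0\qquad(j=1,2,3,4).
\end{gather*}
In the last equation, the first two terms add up to $2q_j^2/(1-q_j^2)$. Since $t\mapsto t/(1-t)$ is injective for $t<1$, the equation says that $r_j=q_j^2$. The equations together therefore say that $w=4\hat x\hat y=4\hat zu$, which means $xy=z$. In the assignment that comes from a solution of $\Phi$, every variable has absolute value at most $\ee/10$, so the ranges are respected.

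Each equation states that a sum of three M\"obius terms is zero, where a variable may occur in more than one term. We replace it by two inequalities. All terms $f$ that occur have nonzero denominators and satisfy $|f(t)|\leq4|t|$ for $|t|\leq1/2$.

\medskip\noindent\textbf{Removing crossings.}
Consider the incidence graph, with one edge for each term. Draw it in the plane with polynomially many crossings, each between exactly two edges. At a crossing, put new variables $x_1,y_1,x_2,y_2$ on the four half-edges in cyclic order, and put a new variable $z$ at the center. In the four quadrants, put the constraints
\[
z-x_1-y_1\geq0,\qquad y_1+x_2-z\geq0,\qquad z-x_2-y_2\geq0,\qquad y_2+x_1-z\geq0.
\]
Each of them involves $z$ and the two variables bounding its quadrant, so they can be drawn without crossings. The four left-hand sides add up to zero. Hence the constraints hold exactly when all four are tight, that is, when $x_1=x_2$, $y_1=y_2$, and $z=x_1+y_1$.

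Follow an original edge from its variable to its constraint. Whenever two consecutive variables $x,x'$ on it are not separated by a crossing, we join them by the constraints $x-x'\geq0$ and $x'-x\geq0$, drawn side by side. The last variable on the edge replaces the original variable in the corresponding term. The resulting system is planar and equivalent to the previous one. In the assignment that comes from a solution of $\Phi$, all values are at most $\ee/5$ in absolute value.

\medskip\noindent\textbf{Rings and gates.}
Replace each variable $x$ of degree $m$ by $\max(m,3)$ ring variables $x^{(i)}$ with the same range as $x$. Join them cyclically by the wires $x^{(i+1)}-x^{(i)}\geq0$, which force them to be equal. Attach the $m$ edges of $x$ to distinct ring variables, keeping their cyclic order.

Finally, replace each constraint $f_1(x_1)+f_2(x_2)+f_3(x_3)\geq0$ by three gate variables $g_1,g_2,g_3$, the gate $g_1+g_2+g_3\geq0$, and the wires $f_i(x_i)-g_i\geq0$. These imply the old constraint. Conversely, if the old constraint holds, we can take $g_i=f_i(x_i)$, which has absolute value at most $4\ee/5$.

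Both replacements preserve planarity. Every ring has length at least three, and each of its variables is in at most one wire outside the ring. No such wire has both variables on the same ring. So all four requirements of Definition~\ref{def:wired} hold. In each step, the new values are rational functions of the old ones with rational coefficients, and a solution of $\Phi$ is recovered as $x=\hat x/\delta$. The equivalence therefore holds over every $\FF$.
\end{proof}

\section{Reduction from ETR-INV to the nested polytope problem}\label{sec:reduction}

\subsection{Notation}

For a facet $T$ of a polytope in $\RR^3$, we fix a rational outer normal $n_T$. The \emph{height} of a point $y$ above $T$ is $h_T(y):=n_T\cdot(y-p)$, where $p$ is any point of $T$. A point is \emph{below} $T$ if its height is negative.

The outer normals of the facets through a vertex span the extreme rays of its normal cone, and the rays appear in the same cyclic order as the facets. This gives two standard facts.
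\begin{itemize}
\item[(N1)] The normals $n,n',n''$ of three facets through a vertex are linearly independent. We have $\det(n,n',n'')>0$ exactly when the facets appear in this order counterclockwise around the vertex, as seen from outside.
\item[(N2)] If four facets through a vertex have normals $n_0,n_1,n_2,n_3$ in cyclic order, then $c_0n_0+c_2n_2=c_1n_1+c_3n_3$ for some positive numbers $c_0,\ldots,c_3$.
\end{itemize}

Let $T$ be a triangular facet with vertices $p_1,p_2,p_3$ in counterclockwise order, as seen from outside. Given a point $a_T$ in its relative interior, called the \emph{witness} of $T$, we define
\[
D_T(y_1,y_2,y_3):=\det(y_1-a_T,\ y_2-a_T,\ y_3-a_T).
\]
This function is affine in each argument. The vector $(p_2-a_T)\times(p_3-a_T)$ is a positive multiple of $n_T$. Hence
\begin{equation}\label{eq:height}
D_T(y,p_2,p_3)\text{ is a fixed positive multiple of }h_T(y),
\end{equation}
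and the same holds for the other two arguments.

\subsection{Overview of the construction}

Let $\Phi$ be a bounded system, and let $\Psi$ be the wired system from Lemma~\ref{lem:wired}. We build a polytope with a vertex $p_v$ for each variable $v$ of $\Psi$. Following~\cite{AAM}, we call these vertices \emph{guards} and the other vertices \emph{stationary}.

Each guard lies on a private triangular facet $F_v$, its \emph{flap}, which plays the part of a pocket. The guard slides in the plane of its flap. When $v$ has the value $x$, the guard is at
\[
\gamma_v(x):=p_v+\frac{x}{1-\kappa_vx}\,e_v,
\]
for a rational vector $e_v$ and a rational number $\kappa_v$ that we have to choose.

Each constraint has a triangular facet $T$ through the guards of its variables. We will choose the directions so that
\begin{equation}\label{eq:signs}
n_{F_v}\cdot e_v=0,\qquad\text{and $n_T\cdot e_v$ has the sign of $v$ in the constraint of $T$}
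\end{equation}
for every constraint facet $T$ through $p_v$. The gadgets then make the constraint equivalent to $D_T\geq0$, which says that the moving triangle does not pass below its witness.

The polytope $B$ will be spanned by the stationary vertices and the segments traced by the guards. The polytope $A$ will be spanned by the stationary vertices and the witnesses.

\subsection{Construction of the skeleton}

We use the algorithmic form of Steinitz's theorem: given a plane triangulation with at least four vertices, one can compute in polynomial time a convex polytope in $\RR^3$ with rational vertices whose facets are the faces of the triangulation~\cite{DG,RRS}.

\begin{lemma}\label{lem:skeleton}
We can compute in polynomial time a rational simplicial polytope $Q_0\subset\RR^3$ with distinct vertices $p_v$ and the following facets, which we call \emph{active}:
\begin{itemize}
\item for each gate, a facet spanned by its three guards;
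\item for each wire, a facet spanned by its two guards and one more vertex;
\item for each variable $v$, a flap $F_v$ spanned by $p_v$ and two more vertices $s_v,s_v'$.
\end{itemize}
Every vertex other than a guard is in exactly one active facet, and two active facets share at most one vertex. Moreover:
\begin{enumerate}
\item[(a)] Around the guard of a ring variable $v$, the active facets just before and just after $F_v$ belong to wires in which $v$ has opposite signs.
\item[(b)] Every gate has two guards around which the flap, the gate facet, and the wire facet appear in opposite cyclic orders.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from the plane incidence graph of $\Psi$. Attach a new leaf to each wire node. Attach to each variable a new flap node with two new leaves. We are free to choose where the flap node is inserted in the cyclic order at the variable, and we choose it so that (a) and (b) hold.

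Every constraint node and flap node now has three distinct neighbors. Replace it by a triangle on these neighbors, drawn closely around its three edges. Two triangles share at most one vertex, so we get a simple plane graph in which each of the triangles bounds a face. Add edges until the graph is a triangulation. No edge can be added inside one of our triangles, so they remain faces. Now apply Steinitz's theorem. The cyclic orders are preserved up to a global reflection, which affects neither (a) nor (b).
\end{proof}

\subsection{The addition gadget}

For arbitrary directions, the function $D_T$ is trilinear in the displacements of the three guards. It becomes a sum of three separate terms if the three lines of motion meet a common line through the witness. This is a single linear condition on suitably normalized directions, and property (b) lets us satisfy it with the correct signs.

\begin{lemma}\label{lem:gate}
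Let $T$ be the facet of a gate, with guards $p_1,p_2,p_3$ in counterclockwise order, and let $a_T$ be its centroid. We can compute rational $e_i$ and $\kappa_i$ for these guards such that \eqref{eq:signs} holds and
\[
D_T\bigl(\gamma_1(x_1),\gamma_2(x_2),\gamma_3(x_3)\bigr)\quad\text{has the same sign as}\quad x_1+x_2+x_3
\]
whenever $1-\kappa_ix_i>0$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
Write $a:=a_T$ and $n:=n_T$. Let $m_i$ and $w_i$ be the normals of the flap and of the wire facet at $p_i$. Every vector in
\[
E_i:=\{e:\ m_i\cdot e=0,\ n\cdot e=1,\ w_i\cdot e<0\}
\]
satisfies \eqref{eq:signs}. By (N1), the set $E_i$ is an open half-line, and it is unbounded in the direction
\[
r_i:=-\frac{m_i\times n}{\det(m_i,n,w_i)}.
\]
Define the linear function $\varphi_i(e):=\det(p_i-a,e,n)$. From $(m_i\times n)\times n=(m_i\cdot n)n-\|n\|^2m_i$ and $n\cdot(p_i-a)=0$, we get
\[
\varphi_i(r_i)=\frac{\|n\|^2\;m_i\cdot(p_i-a)}{\det(m_i,n,w_i)}.
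\]
The numerator is positive, because $a$ is below the flap at $p_i$. By (N1) and Lemma~\ref{lem:skeleton}(b), the denominator is positive for one index $i$ and negative for another. Start with any rational points $e_i\in E_i$. By moving one of them further out along its half-line, we can achieve
\[
\varphi_1(e_1)+\varphi_2(e_2)+\varphi_3(e_3)=0.
\]

On the plane $\{\nu:n\cdot\nu=1\}$, consider the three affine functions $\nu\mapsto\varphi_i(e_i-\nu)$. Their sum is identically zero, since $\sum_i(p_i-a)=0$. The zero set of the $i$th function is the line through $e_i$ with direction $p_i-a$. The first two of these lines meet in a rational point $\nu$, which must then lie on the third. Thus there are rational numbers $\kappa_i$ with
\[
e_i=\nu+\kappa_i(p_i-a)\qquad(i=1,2,3).
\]
Substituting this in the definition of $\gamma_i$ gives
\[
(1-\kappa_ix_i)\bigl(\gamma_i(x_i)-a\bigr)=(p_i-a)+x_i\nu.
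\]
Take the determinant of these three vectors, and add the first two columns to the third. We obtain
\[
D_T\bigl(\gamma_1(x_1),\gamma_2(x_2),\gamma_3(x_3)\bigr)\prod_{i=1}^3(1-\kappa_ix_i)=(x_1+x_2+x_3)\det(p_1-a,p_2-a,\nu).
\]
The last determinant is positive, since $(p_1-a)\times(p_2-a)$ is a positive multiple of $n$ and $n\cdot\nu=1$.
\end{proof}

Each gate variable is in just one gate, so the choices for different gates do not interfere.

\subsection{Directions for the ring variables}

For a ring variable $v$, we put $\kappa_v:=0$.

\begin{lemma}\label{lem:skew}
We can compute rational directions $e_v$ for the ring variables such that \eqref{eq:signs} holds and, for every wire with variables $u$ and $v$, the lines $p_u+\RR e_u$ and $p_v+\RR e_v$ are skew.
\end{lemma}

\begin{proof}
Let $v$ be a ring variable, and let $n_0$ be the normal of its flap. Let $n_1$ and $n_3$ be the normals of the two wire facets in Lemma~\ref{lem:skeleton}(a). By (N1), we can prescribe $n_1\cdot e$ and $n_3\cdot e$ arbitrarily for a vector $e\in n_0^\perp$. We give them the required signs, which are opposite. If there is a third wire facet, with normal $n_2$, then (N2) gives
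\[
c_2\,n_2\cdot e=c_1\,n_1\cdot e+c_3\,n_3\cdot e.
\]
By adjusting the two magnitudes, we can give $n_2\cdot e$ either sign. So the vectors satisfying \eqref{eq:signs} form a nonempty open cone in the plane $n_0^\perp$. Compute four pairwise non-parallel rational vectors in this cone.

Now treat the ring variables one at a time, the gate variables having been treated already. Suppose that $v$ shares a wire, with facet $T$, with a variable $u$ whose direction has been chosen. The vectors $p_u-p_v$ and $e_u$ are independent, because the first is orthogonal to $n_T$ and the second is not. They span a plane different from $n_0^\perp$, because $p_u$ is below $F_v$. We must choose $e_v$ outside this plane, which excludes at most one of the four candidates. As $v$ is in at most three wires, a candidate remains. Every wire contains a ring variable, so all wires are covered.
\end{proof}

\subsection{The M\"obius gadget}

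One gadget handles all wires, whether they copy or invert. We replace the third vertex of the wire facet by a suitable point inside the facet. The line through this point and the witness is the axis of a pencil of planes, and the pencil matches the positions of the two guards as the wire demands.

\begin{lemma}\label{lem:wire}
Let $T$ be the facet of a wire $f_1(x_1)+f_2(x_2)\geq0$, with guards $p_1,p_2$ in counterclockwise order. We can compute a rational point $s$ in the relative interior of $T$, and a rational witness $a$ for the triangle $T':=p_1p_2s$, such that
\[
D_{T'}\bigl(\gamma_1(x_1),\gamma_2(x_2),s\bigr)\quad\text{has the same sign as}\quad f_1(x_1)+f_2(x_2)
\]
whenever $|x_i|\leq1/2$ and $1-\kappa_ix_i>0$ for $i=1,2$.
\end{lemma}

\begin{proof}
Write $h:=h_T$ and $f_i(x)=x/(\alpha_i+\beta_ix)$. Put $b_i:=n_T\cdot e_i$ and $\beta_i':=\beta_i+\alpha_i\kappa_i$. By \eqref{eq:signs}, we have $b_i\alpha_i>0$. An affine function on $\RR^3$ can be prescribed arbitrarily on two skew lines, as long as it is affine on each. By Lemma~\ref{lem:skew}, there is thus a rational affine function $\xi$ with
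\[
\xi(p_1+te_1)=-b_1(\alpha_1+\beta_1't),\qquad \xi(p_2+te_2)=b_2(\alpha_2+\beta_2't)\qquad(t\in\RR).
\]
In particular, $\xi(p_1)<0<\xi(p_2)$. So the line $\ell:=\{\xi=h=0\}$ lies in the plane of $T$ and crosses the edge $p_1p_2$ transversally at an interior point. Choose a rational point $s$ on $\ell$ in the relative interior of $T$. Let $a$ be the midpoint between $s$ and the crossing point.

Let $y_i:=\gamma_i(x_i)$. Substituting $t=x_i/(1-\kappa_ix_i)$ gives
\[
h(y_i)=\frac{b_ix_i}{1-\kappa_ix_i},\qquad \xi(y_i)=(-1)^i\,\frac{b_i(\alpha_i+\beta_ix_i)}{1-\kappa_ix_i}.
\]
The number $\alpha_i+\beta_ix_i$ has the sign of $\alpha_i$. Hence $\xi(y_1)<0<\xi(y_2)$ and $h(y_i)=|\xi(y_i)|\,f_i(x_i)$. It follows that
\begin{equation}\label{eq:pencil}
h(y_1)\xi(y_2)-h(y_2)\xi(y_1)=|\xi(y_1)|\,|\xi(y_2)|\,\bigl(f_1(x_1)+f_2(x_2)\bigr).
\end{equation}

For arbitrary points $y_1,y_2$, the determinant $\det(y_1-a,y_2-a,s-a)$ depends only on $y_1-a$ and $y_2-a$ modulo the direction of $\ell$. The functions $h$ and $\xi$ vanish at $a$ and give coordinates on this two-dimensional quotient. So the determinant is a fixed multiple of the left-hand side of \eqref{eq:pencil}. Taking $y_2=p_2$ and using \eqref{eq:height} shows that the factor is positive.
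\end{proof}

\subsection{Keeping the witnesses inside}

Replace the third vertex of every wire facet by the point $s$ from Lemma~\ref{lem:wire}. From now on, the active triangle of a wire is the smaller triangle $T'$. Let $Q\subseteq Q_0$ be the convex hull of all active triangles.

The plane of an active triangle supports $Q_0$, and it contains no vertex of an active triangle other than its own three. So every active triangle is a facet of $Q$, and the vertices of $Q$ are exactly the vertices of the active triangles. The constraint facets already have witnesses. As the witness of a flap we take its centroid.

\begin{lemma}\label{lem:rho}
We can compute in polynomial time a rational $\rho>0$ with the following properties.
\begin{enumerate}
\item[(a)] No vertex of $Q$ is in the convex hull of the balls of radius $\rho$ around the other vertices.
\item[(b)] For each active facet $T$, the balls of radius $\rho$ around the vertices not in $T$ are below $T$.
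\item[(c)] Choose a point $y_p$ with $\|y_p-p\|\leq\rho$ for every vertex $p$ of $Q$. Let $T$ be an active facet, and let $y_1,y_2,y_3$ be the points chosen for its vertices. Then $a_T$ is in the convex hull of the points $y_p$ if and only if $D_T(y_1,y_2,y_3)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Properties (a) and (b) clearly hold for small $\rho$. For (c), consider the affine function
\[
L(y):=\det(y_1-y,y_2-y,y_3-y).
\]
It vanishes at $y_1,y_2,y_3$. For small $\rho$ it is positive at all other points $y_p$, since this is so for $\rho=0$. Hence, if $a_T$ is in the convex hull, then $D_T(y_1,y_2,y_3)=L(a_T)\geq0$.

Conversely, fix a vertex $o$ of $Q$ outside $T$, and express $a_T$ in barycentric coordinates with respect to $y_1,y_2,y_3,y_o$. The first three coordinates are positive for $\rho=0$, and hence for small $\rho$. The fourth is $L(a_T)/L(y_o)$. So $L(a_T)\geq0$ implies that $a_T$ is in the convex hull.

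Altogether, we need polynomially many strict inequalities to survive a perturbation of size $\rho$. Each is a polynomial inequality of degree at most three in a bounded number of coordinates, and its coefficients have polynomial bit length. Therefore $\rho=2^{-N}$ works for a suitable $N$ that is polynomial in the input size.
\end{proof}

Choose a rational $\ee\in(0,1/2]$ of polynomial bit length such that
\begin{equation}\label{eq:eps}
1-\kappa_vx>0\quad\text{and}\quad\|\gamma_v(x)-p_v\|\leq\rho\qquad\text{for all $v$ and all $|x|\leq\ee$.}
\end{equation}
Only now do we fix the ranges $I_v$, by applying Lemma~\ref{lem:wired} with this $\ee$. The set $\sigma_v:=\gamma_v(I_v)$ is a segment, or a point, in the plane of $F_v$. Its endpoints are rational.

Let $S$ be the set of stationary vertices of $Q$, and let $\WW$ be the set of witnesses. For $\mathbf x\in\prod_vI_v$, define
\[
X(\mathbf x):=\conv\bigl(S\cup\{\gamma_v(x_v):v\text{ a variable of }\Psi\}\bigr).
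\]

\begin{lemma}\label{lem:summary}
We have $\WW\subseteq X(\mathbf x)$ if and only if $\mathbf x$ satisfies $\Psi$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:rho}(c) to each active facet. For a flap, the determinant is always zero, since the guard stays in its plane. For a gate or a wire, the determinant is nonnegative exactly when the constraint holds, by Lemmas~\ref{lem:gate} and~\ref{lem:wire}.
\end{proof}

\subsection{Putting it all together}

Let $k$ be the number of vertices of $Q$, and define
\[
A:=\conv(S\cup\WW),\qquad B:=\conv\Bigl(S\cup\bigcup_v\sigma_v\Bigr).
\]
Both polytopes are three-dimensional. All the choices above were made by rational computations of bounded depth on the coordinates of $Q_0$, so $A$ and $B$ can be computed in polynomial time.

\begin{theorem}\label{thm:final}
Every polytope $X$ with $A\subseteq X\subseteq B$ has at least $k$ vertices. For each field $\FF\subseteq\RR$, there is such a polytope with exactly $k$ vertices, all in $\FF^3$, if and only if $\Phi$ is solvable over $\FF$.
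\end{theorem}

\begin{proof}
Suppose that $A\subseteq X\subseteq B$. By Lemma~\ref{lem:rho}(a), each point of $S$ is a vertex of $B$. It belongs to $X$, so it is a vertex of $X$.

By Lemma~\ref{lem:rho}(b), the sets
\[
G_v:=\conv(\sigma_v\cup\{s_v,s_v'\})
\]
are pairwise disjoint faces of $B$, and $G_v\cap S=\{s_v,s_v'\}$. Hence $X\cap G_v$ is the convex hull of the vertices of $X$ in $G_v$. It contains the witness of $F_v$, which is not on the line through $s_v$ and $s_v'$. So $X$ has a vertex $y_v\in G_v\setminus S$ for each $v$. This gives $k$ distinct vertices.

Suppose now that $X$ has no further vertices and that all its vertices are in $\FF^3$. The point $y_v$ is a convex combination of $s_v$, $s_v'$, and the endpoints of $\sigma_v$. These points are rational, so the coefficients can be taken in $\FF$. Thus $y_v\in\conv\{z_v,s_v,s_v'\}$ for some $z_v\in\sigma_v\cap\FF^3$. Write $z_v=\gamma_v(x_v)$, where $x_v\in I_v\cap\FF$. Then $\WW\subseteq X\subseteq X(\mathbf x)$. By Lemma~\ref{lem:summary}, $\mathbf x$ satisfies $\Psi$, and by Lemma~\ref{lem:wired}, $\Phi$ is solvable over $\FF$.

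Conversely, if $\Phi$ is solvable over $\FF$, then $\Psi$ has a solution $\mathbf x$ over $\FF$ in the ranges $I_v$. By Lemma~\ref{lem:summary}, we have $A\subseteq X(\mathbf x)\subseteq B$. The polytope $X(\mathbf x)$ is spanned by $k$ points of $\FF^3$.
\end{proof}

The first two theorems and the corollary now follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership and the equivalence with the facet version were shown in Section~\ref{sec:member}. For hardness, view an instance of ETR-INV as a bounded system $\Phi$, and construct $(A,B,k)$. If $A\not\subseteq B$, then $\Phi$ is unsolvable by Theorem~\ref{thm:final}, and we output a fixed no-instance. Otherwise we output $(A,B,k)$. Theorems~\ref{thm:etrinv} and~\ref{thm:final} give hardness in $\RR^3$.

To raise the dimension by one, take pyramids over $A$ and $B$ with a common apex. Every nested polytope has the apex as a vertex, and it meets the base in a face that is nested between $A$ and $B$. Conversely, a pyramid over a nested polytope is nested between the two pyramids. So the optimum grows by exactly one.
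\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
Let $g$ be the minimal polynomial of $\alpha$ over $\QQ$. Take a variable $x$ whose range contains $\alpha$ and no other root of $g$. Evaluate $g(x)$ by Horner's rule, using one-point ranges for the coefficients, sufficiently large ranges for the intermediate values, and the range $\{0\}$ for the result. This is a bounded system with a unique solution, and it is solvable over $\FF$ exactly when $\alpha\in\FF$. By Theorem~\ref{thm:final}, we have $A\subseteq B$, the optimum is $k$, and it is attained over $\FF$ exactly when $\alpha\in\FF$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
Membership is clear. For hardness we use the correspondence from~\cite{GG}. Write $B=\{y:g_i(y)\geq0\text{ for all }i\}$ with affine functions $g_i$. Let $a_j$ be the vertices of $A$, and put $M_{ij}:=g_i(a_j)$. This matrix has rank four. The nonnegative vectors in its column space are exactly the nonnegative multiples of the vectors $(g_i(y))_i$ with $y\in B$. A restricted factorization of size at most $k$ therefore amounts to at most $k$ points of $B$ whose convex hull contains $A$.
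\end{proof}

\section{The Approximation Theorem}\label{sec:approx}

\subsection{Idea behind the construction}

We want $B=\lambda A$, where $\lambda$ is slightly larger than $1$. To keep a witness $a$ in $A$, we must add the point $\lambda a$ to $B$, which makes $B$ bulge slightly over each active facet. The stationary vertices are no longer in $A$, so nothing holds them in place. We fix them again by putting them on triangles with a witness on each edge. A vertex that leaves its corner then loses much more on one of its edges than its neighbors can gain from the bulges. Once the stationary vertices are fixed, the flaps work as before.

\subsection{Anchoring the stationary vertices}

\begin{lemma}\label{lem:anchor}
We can add stationary vertices to $Q$ in polynomial time so that every active triangle remains a facet and the stationary vertices are partitioned into triples, each spanning a triangular facet.
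\end{lemma}

\begin{proof}
For each stationary vertex $s$ of $Q$, choose a rational supporting plane $H_s$ that meets $Q$ only in $s$. The vertex $s$ is in exactly one active facet $T$. The points of $H_s$ below $T$ form an open half-plane with $s$ on its boundary. In this half-plane, choose rational points $u_s,u_s'$ that are not collinear with $s$. Choose them so close to $s$ that they are below all other active facets and strictly on the inner side of all other planes $H_{s'}$. After adding all these points, the active triangles and the triangles $su_su_s'$ are facets.
\end{proof}

We call the triangles $su_su_s'$ \emph{anchors}. From now on, $Q$, $S$, and $k$ refer to the enlarged polytope, translated so that the origin is in its interior. The proofs of Lemmas~\ref{lem:rho} and~\ref{lem:summary} apply to it unchanged. We add the midpoints of all anchor edges to $\WW$. These midpoints lie in every $X(\mathbf x)$, so Lemma~\ref{lem:summary} remains true.

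For a vertex $p$ of $Q$, let $\sigma_p:=\sigma_v$ if $p=p_v$ is a guard, and let $\sigma_p:=\{p\}$ if $p$ is stationary. For a small rational $\eta>0$, define
\[
\lambda:=1+\eta,\qquad B:=\conv\Bigl(\lambda\WW\cup\bigcup_p\sigma_p\Bigr),\qquad A:=\lambda^{-1}B.
\]

In what follows, $c$ and $C$ denote positive numbers that may change from line to line. They are determined by $Q$, $\WW$, and the data $e_v,\kappa_v$, and they do not depend on $\eta$ or $\ee$. Each is obtained from these data by a computation of bounded depth, so it lies between $2^{-N}$ and $2^N$ for a polynomially bounded $N$. All arguments below hold once $\eta\leq c$ and $\ee\leq c\eta$. We choose such numbers $\eta$ and $\ee$ of polynomial bit length, with $\ee$ also satisfying \eqref{eq:eps}. Then the origin is interior to $A$.

\subsection{Proof of the Approximation Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
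By Section~\ref{sec:member}, Theorem~\ref{thm:etrinv}, and Lemma~\ref{lem:wired}, it suffices to show that a nested polytope with at most $k$ vertices exists if and only if $\Psi$ has a solution in the ranges $I_v$.

Suppose that $\mathbf x$ is such a solution. Then $X(\mathbf x)\subseteq B$, and $X(\mathbf x)$ contains $\WW$ by Lemma~\ref{lem:summary}. The other points spanning $A$ have the form $z/\lambda$ with $z\in\sigma_p$. Such a point is within distance $C\ee$ of $p/\lambda$, which lies in $Q$ at distance at least $c\eta$ from the boundary. The Hausdorff distance between $X(\mathbf x)$ and $Q$ is at most $C\ee$. Hence $z/\lambda\in X(\mathbf x)$, and $A\subseteq X(\mathbf x)$.

Now suppose that $A\subseteq X\subseteq B$ and that $X$ has at most $k$ vertices. Note that $\WW\subseteq A\subseteq X$.

\medskip\noindent\textbf{Locating the vertices.}
Let $p$ be a vertex of $Q$. Choose a linear function $\varphi$ with $\varphi(p)-\varphi(y)\geq c\|p-y\|$ for all $y\in Q$. Since $A$ contains a point within $C\eta$ of $p$, some vertex $y_p$ of $X$ satisfies $\varphi(y_p)\geq\varphi(p)-C\eta$. Every point of $B$ is within $C\eta$ of $Q$, and it follows that $\|y_p-p\|\leq C\eta$. The $k$ points $y_p$ are therefore distinct, and they are all the vertices of $X$.

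Let $B_p$ be the convex hull of $\lambda\WW$ and the sets $\sigma_q$ with $q\neq p$. Since $y_p\in B$, we can write
\[
y_p=(1-\theta_p)z_p+\theta_pw_p,\qquad z_p\in\sigma_p,\quad w_p\in B_p,\quad 0\leq\theta_p\leq1.
\]
Each point spanning $B_p$ is within $C\eta$ of a witness or of a vertex of $Q$ other than $p$. Consequently, for each of the affine functions $\psi$ considered below,
\begin{equation}\label{eq:gap}
\text{if $\psi(p)=0$ and $\psi<0$ on $Q\setminus\{p\}$, then $\psi(w_p)\leq-c$.}
\end{equation}

\medskip\noindent\textbf{The stationary vertices do not move.}
Let $s_1s_2s_3$ be an anchor, and write $y_i,\theta_i,w_i$ for the data of $s_i$. Choose the labels so that $\theta_1$ is the largest of the three numbers, and suppose that $\theta_1>0$.

Let $\psi_2$ be an affine function that vanishes at $s_1$ and $s_2$ and is at most $-1$ at the other vertices of $Q$. Then $\psi_2\leq C\eta$ on $B$, and $\psi_2(y_q)\leq-1/2$ for $q\notin\{s_1,s_2\}$. The midpoint of $s_1s_2$ is in $X$, so it is a convex combination $\sum_q\mu_qy_q$, and
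\begin{equation}\label{eq:mid}
\sum_q\mu_q\psi_2(y_q)=0.
\end{equation}
It follows that the total weight of the vertices $q\notin\{s_1,s_2\}$ is at most $C\eta$. Hence $|\mu_{s_1}-1/2|\leq C\eta$, and in particular $\mu_{s_1}\geq1/3$.

Since $z_{s_i}=s_i$, we have $\psi_2(y_1)=\theta_1\psi_2(w_1)$ and $\psi_2(y_2)=\theta_2\psi_2(w_2)\leq C\eta\theta_1$. The other terms in \eqref{eq:mid} are nonpositive. Therefore
\[
0\leq\mu_{s_1}\theta_1\psi_2(w_1)+C\eta\theta_1,
\]
which gives $\psi_2(w_1)\geq-C\eta$. The same argument for the edge $s_1s_3$ gives $\psi_3(w_1)\geq-C\eta$ for the corresponding function $\psi_3$. But $\psi_2+\psi_3$ is negative on $Q\setminus\{s_1\}$, so \eqref{eq:gap} yields $\psi_2(w_1)+\psi_3(w_1)\leq-c$. This is a contradiction. Thus $y_s=s$ for every stationary vertex $s$.

\medskip\noindent\textbf{Moving the guards onto their segments.}
By Lemma~\ref{lem:rho}(c), we have $D_T\geq0$ at the points $y_p$ for every active facet $T$. Let $p$ be a guard with $\theta_p>0$, and let $F$ be its flap. The two stationary vertices of $F$ have not moved, so \eqref{eq:height} gives $h_F(y_p)\geq0$. As $h_F(z_p)=0$, we get $h_F(w_p)\geq0$.

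Let $T$ be a constraint facet through $p$. Since $T\cap F=\{p\}$, we can apply \eqref{eq:gap} to $h_T+h_F$, and we obtain $h_T(w_p)\leq-c$. Regard $D_T$ as a function of the argument belonging to $p$, with the other two arguments fixed anywhere within $C\eta$ of their vertices. By \eqref{eq:height}, its value at $w_p$ is at most $-c+C\eta<0$. The function is affine, and $y_p$ lies on the segment $z_pw_p$. So if it is nonnegative at $y_p$, then it is nonnegative at $z_p$.

We can therefore replace $y_p$ by $z_p$, one guard at a time, and keep $D_T\geq0$ for all constraint facets. At the end, each guard is at a point $\gamma_v(x_v)$ with $x_v\in I_v$. By Lemmas~\ref{lem:gate} and~\ref{lem:wire}, $\mathbf x$ satisfies $\Psi$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection{Dropping convexity}

Allowing $X$ to be a non-convex polyhedron does not change the vertex problem, because the convex hull of $X$ is still nested and has no more vertices.

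The same applies when we count triangles. A connected closed triangulated surface with $t$ triangles has at most $t/2+2$ vertices, and the boundary of a convex polytope with $k$ vertices can be triangulated with $2k-4$ triangles. So there is such a surface in $B$ that encloses $A$ and has at most $2k-4$ triangles if and only if there is a nested polytope with at most $k$ vertices. Finding a smallest triangle mesh within a tolerance region is therefore \ER-hard, even when the region lies between a convex polytope and a dilate of it.

\subsection{Open problems}

Theorem~\ref{thm:approx} measures the error by a dilation. Is it also \ER-complete to find a polytope with the fewest vertices within a given Euclidean Hausdorff distance of a given polytope in $\RR^3$? The outer body is then curved, and our segments would have to be placed on its cylindrical pieces.

Our coordinates have polynomially many bits, and $\lambda-1$ may be exponentially small. We do not know whether the problem remains \ER-hard when the coordinates are polynomially bounded integers, or when $\lambda-1$ is at least inverse polynomial.

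\end{document}
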